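\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,geometry,hyperref}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\tr}{tr}

\title{Chaos in the quantum rotor model at finite $M$\\ and in the spin glass phase}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study scrambling in a system of $N$ quantum rotors with $M$ components and random infinite-range couplings. Its chaos exponent was previously calculated at order $1/M$ in the paramagnet. We work at $N=\infty$ and any fixed $M$, including the transverse-field Ising case $M=1$, and express the ladder kernel as a sum of squares of single-site response functions. Under standard relaxation and regularity assumptions on the saddle point, we show that the exponent is positive at every temperature $T>0$ and find its low temperature form with exact coefficients. In the spin glass it is proportional to $T^2$ and equals $\frac{5\pi}{6}x_1T$, where $x_1$ is the Parisi breakpoint. On the critical line it is proportional to $T^4$, with a coefficient fixed by two equilibrium quantities and one universal number. At large $M$ both laws are explicit in the microscopic couplings.
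\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Motivation}

The exponential growth of squared commutators is a quantitative measure of many-body quantum chaos~\cite{LO,Kitaev}, and its rate cannot exceed $2\pi T$~\cite{MSS}. Infinite-range models are among the few systems in which this rate can be calculated. A basic example is the random rotor model of Ye, Sachdev and Read~\cite{YSR}, whose one-component version is the Sherrington-Kirkpatrick model in a transverse field. It has a paramagnet and a spin glass which meet at a quantum critical point.

Cheng and Swingle~\cite{CS} summed the ladder diagrams of this model at order $1/M$ in the paramagnet. They found a positive exponent numerically and obtained a $T^4$ law near the critical point. They argued that this power survives at finite $M$, with an undetermined coefficient, and they left the glass phase open. Mao, Chowdhury and Senthil~\cite{MCS} studied a soft-spin version at the same order and reported instead $T^4/\sqrt{\ln(1/T)}$ at the critical coupling.

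Chaos inside a glass has been analyzed in the spherical $p$-spin model, where the equations close on the two-point function and replica symmetry is broken in one step. Bera, Venkata Lokesh and Banerjee~\cite{BLB} obtained a $T^2$ law there from a P\"oschl-Teller equation, as in a Fermi liquid~\cite{KCA}. Anous and Haehl~\cite{AH} found that the exponent of the marginal states is approximately $\frac{5m}{24}\,2\pi T$, where $m$ is the size of the replica blocks. These calculations do not carry over directly to rotors at finite $M$. The single-site problem is then strongly interacting, and in the glass each site sees a different frozen field.

Here we treat every $M$ and both phases. The idea is to expand the rotor in powers of the noise produced by the other sites. The same positive terms then appear in the two-point function and in the ladder kernel, with different integer weights. At low temperature the expansion is controlled by $T$, so no expansion in $1/M$ is needed.

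\subsection{Model and results}

We use the normalization of Ref.~\cite{CS}. The Lagrangian is
\begin{equation}
L=\frac{1}{2g}\sum_{i=1}^N \dot{\vec n}_i^{\,2}-\sum_{i<j}J_{ij}\,\vec n_i\cdot\vec n_j,\qquad \vec n_i^{\,2}=M,
\end{equation}
with independent centered Gaussian couplings of variance $J^2/N$. For $M=1$ we take $n_i=\sigma_i^z$ and replace the kinetic energy by $-\Gamma\sum_i\sigma^x_i$. We write $\Omega=\sqrt{gJ}$.

Define the inner product $(A,A')=\mathrm{Tr}(\rho^{1/2}A^\dagger\rho^{1/2}A')$, where $\rho$ is the thermal state. The regulated squared commutator is the disorder average of
\begin{equation}\label{F}
F(t_1,t_2)=\frac{1}{NM}\sum_{ij}\sum_{ab}\Big(i[n_i^a(t_1),n_j^b(0)],\,i[n_i^a(t_2),n_j^b(0)]\Big),\qquad t_1,t_2>0 .
\end{equation}
The chaos exponent is defined by $F(t,t)\sim e^{\lambda_c t}$, with $N\to\infty$ taken first. Our first result is that $\lambda_c>0$ for every $M$ and every $T>0$, in either phase.

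Our main result is the exponent in the spin glass. Let $\vec m(\vec h)$ be the magnetization of a site whose frozen field is $\vec h$, let $\mathbb E$ be the average over sites, and let $\chi_{ab}=\partial m_a/\partial h_b$. As $T\to0$,
\begin{equation}\label{glass}
\lambda_c\simeq\frac{5\pi}{12}\,
\frac{\mathbb E\sum_{abc}\left(\partial^2m_a/\partial h_b\partial h_c\right)^2}{\mathbb E\tr\chi^3}\;T^2
=\frac{5\pi}{6}\,x_1T .
\end{equation}
Here $x_1$ is the point at which the Parisi function reaches its plateau. The second equality uses continuous replica symmetry breaking, which is the accepted form of the solution at finite $M$~\cite{RSY,AM,TSS}. Thus the glass attains a fraction $\frac{5}{12}x_1$ of the chaos bound, whatever the values of $M$, $g$ and $J$. At large $M$,
\begin{equation}\label{glassM}
\lambda_c\simeq\frac{125\pi}{4M}\,\frac{q}{(1+4q)^2}\,\frac{T^2}{J},\qquad q=1-\sqrt{g/g_c},\qquad g_c=\frac{9\pi^2}{16}J .
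\end{equation}

On the critical line, let $B\omega$ be the imaginary part of the local susceptibility at low frequency, and define the local nonlinear susceptibility $u$ by $\vec m=\vec h/J-\frac{u}{2J^4}h^2\vec h+\cdots$. Then
\begin{equation}\label{crit}
\lambda_c\simeq\Lambda\,\frac{\pi^2(M+2)u^2B}{240J^3}\,T^4,\qquad 181.37<\Lambda<181.48 .
\end{equation}
The number $\Lambda$ is the only positive eigenvalue of an explicit differential operator. At large $M$ this becomes
\begin{equation}\label{critM}
\lambda_c\simeq\frac{15\pi^4\Lambda}{256}\,\frac{T^4}{M(gJ)^{3/2}},\qquad 1035<\frac{15\pi^4\Lambda}{256}<1036 .
\end{equation}
The same law holds at $g=g_c$, with no logarithmic factor. We also obtain the crossover between Eqs.~\eqref{glass} and \eqref{crit}.

The derivations are carried out within the $N=\infty$ replica saddle point and use two standard properties of it, stated as (A) and (B) in the next section. We assume these properties and do not prove them from the finite $N$ Hamiltonian. The bounds on $\Lambda$ are rigorous.

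\section{Two-point function}

At $N=\infty$, a site in a given pure state is described by the action~\cite{BM,YSR,AM}
\begin{equation}\label{Sh}
S_h=\int_0^\beta d\tau\Big(\frac{\dot{\vec n}^2}{2g}-\vec h\cdot\vec n\Big)-\frac{J^2}{2}\int_0^\beta d\tau\,d\tau'\,G(\tau-\tau')\,\vec n(\tau)\cdot\vec n(\tau').
\end{equation}
The static field has an $O(M)$ invariant distribution $P(h)$ in the glass and vanishes in the paramagnet. We use the notation
\begin{equation}
\overline{Y}=\frac1M\,\mathbb E\,Y=\frac1M\int d^Mh\,P(h)\,Y(h),
\end{equation}
and $|A|^2$ denotes the sum of the squared moduli of all components of a tensor. With $\vec m=\langle\vec n\rangle$, the self-consistency condition and the Edwards-Anderson parameter are
\begin{equation}
G(\tau)=\overline{\langle\vec n(\tau)\cdot\vec n(0)\rangle-m^2},\qquad q=\overline{m^2}.
\end{equation}
If $G''(\omega)$ is the imaginary part of the retarded function, the Wightman function $G_W(t)=G(\beta/2+it)$ has Fourier transform
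\begin{equation}\label{GW}
G_W(\omega)=\frac{G''(\omega)}{\sinh(\beta\omega/2)} .
\end{equation}

In real time, Eq.~\eqref{Sh} describes a rotor attached to a bath of oscillators. The bath exerts a retarded reaction force, and also a random force $\vec\xi(t)$. The latter is a free Gaussian quantum field with
\begin{equation}
(\xi_a(t),\xi_b(t'))=\delta_{ab}J^2G_W(t-t').
\end{equation}
Now apply an external force $\vec\phi(t)$ to the rotor, keeping the bath spectrum fixed. The response functions $\chi^{(k)}$ are defined by
\begin{equation}
\langle n_a(t)\rangle_\phi=m_a+\sum_{k\ge1}\frac1{k!}\int d^kt'\,\chi^{(k)}_{a;b_1\dots b_k}(t-t_1',\dots,t-t_k')\,\phi_{b_1}(t_1')\cdots\phi_{b_k}(t_k').
\end{equation}
By causality $\chi^{(k)}(\omega_1,\dots,\omega_k)$ is analytic in the upper half plane of each frequency. At zero frequency it equals $\partial^k\vec m/\partial\vec h^k$, and we write $\chi=\chi^{(1)}(0)$.

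The two properties that we need are the following.
\begin{itemize}
\item[(A)] \emph{Relaxation.} At finite $M$ and $T>0$, the bath has weight at all frequencies, $G_W(\omega)>0$. A rotor attached to it forgets its initial state, so that $\vec n(t)$ is a function of $\vec\xi$ and its correlators cluster at large time separation.
\item[(B)] \emph{Regularity at low frequency.} In the glass and on the critical line, $G''(\omega)\simeq B\omega$ for $\omega$ of order $T\to0$. At these frequencies the $\chi^{(k)}$ are smooth and approach their static $T=0$ values, which have finite moments over $h$.
\end{itemize}
Some form of (A) underlies every ladder calculation, since the initial time is sent to $-\infty$. Property (B) is the known structure of the solution~\cite{MH,YSR,RSY,AM,TSS}. It has the same role as regularity of the vertex in Fermi liquid theory, and is used only for the low temperature results.

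By (A) we can expand $\vec n(t)$ in thermally normal ordered products of $\vec\xi$. The equations of motion contain $\xi$ and $\phi$ only through their sum, and the expectation value of $:\!(\xi+\phi)^k\!:$ is $\phi^k$. The coefficients of the expansion are therefore the response functions,
\begin{equation}\label{wick}
n_a(t)=m_a+\sum_{k\ge1}\frac1{k!}\int d^kt'\,\chi^{(k)}_{a;b_1\dots b_k}(t-t_1',\dots,t-t_k')\,:\!\xi_{b_1}(t_1')\cdots\xi_{b_k}(t_k')\!: .
\end{equation}
This is a thermal version of the expansion of Glaser, Lehmann and Zimmermann~\cite{GLZ}. By Wick's theorem, terms of different degree are orthogonal, and two terms of degree $k$ have $k!$ contractions. Taking the inner product of Eq.~\eqref{wick} with itself gives the sum rule
\begin{equation}\label{sumrule}
G_W(\omega)=\sum_{k\ge1}c_k(\omega),\qquad c_k(\omega)=\int d\nu_k\;\overline{|\chi^{(k)}(\omega_1,\dots,\omega_k)|^2},
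\end{equation}
where
\begin{equation}
d\nu_k=\frac{J^{2k}}{k!}\,2\pi\delta\Big(\omega-\sum_j\omega_j\Big)\prod_{j=1}^k\frac{d\omega_j}{2\pi}\,G_W(\omega_j).
\end{equation}
Define $D(z)=J^2\overline{|\chi^{(1)}(z)|^2}$. Since $c_1=DG_W$, on the real axis we have
\begin{equation}\label{loss}
1-D(\omega)=\frac{1}{G_W(\omega)}\sum_{k\ge2}c_k(\omega)\ge0 .
\end{equation}
The Cauchy-Schwarz inequality then gives $|G''(\omega)|\le1/J$.

\section{Four point function}
\subsection{General prescription}

The saddle point condition, which equates the bath correlator with the average rotor correlator, holds on any time contour. Take the contour with two real time folds separated by $\beta/2$, and couple the folds by an infinitesimal source at time zero. Then $F$ is the linear response of the correlator between the folds~\cite{GK}.

A change $\delta Q(t_3,t_4)$ of this correlator inserts $J^2\delta Q(t_3,t_4)\,\vec n(t_3)\cdot\vec n(t_4)$ into the single-site weight, with $t_3$ and $t_4$ integrated along their respective folds. The two branches of a fold enter with opposite signs. They cancel unless there is a later operator on that fold, in which case they combine into the retarded commutator
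\begin{equation}
X_{ab}(t,t')=i\theta(t-t')[n_a(t),n_b(t')].
\end{equation}
In particular, one-point functions and correlators within one fold do not respond. The distribution $P(h)$ and the overlaps between replicas are therefore unchanged, and the linearized equation closes:
\begin{align}
F(t_1,t_2)&=R(t_1,t_2;0,0)+J^2\int dt_3\,dt_4\,R(t_1,t_2;t_3,t_4)\,F(t_3,t_4),\label{BS}\\
R(t_1,t_2;t_3,t_4)&=\overline{\textstyle\sum_{ab}\big(X_{ab}(t_1,t_3),X_{ab}(t_2,t_4)\big)} .
\end{align}
The rung $R$ is the full squared commutator of the single-site problem. No expansion in $1/M$ has been made.

By the Kubo formula, $X_{ab}(t,t')=\delta n_a(t)/\delta\phi_b(t')$ as an operator. We can therefore obtain $X$ by differentiating Eq.~\eqref{wick} with respect to $\xi_b(t')$. The $k$th term has $k-1$ remaining fields, and Wick's theorem again gives the inner product.

Substitute $F=e^{\lambda(t_1+t_2)/2}f(t_1-t_2)$ into the homogeneous part of Eq.~\eqref{BS}. The Fourier component $f(\omega_1)$ drives the two folds at frequencies $\pm\omega_1+i\lambda/2$, and the two responses are complex conjugates. We obtain $f=K_\lambda f$ with
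\begin{equation}\label{K}
(K_\lambda f)(\omega)=\sum_{k\ge1}k\int d\nu_k\;\overline{|\chi^{(k)}(\omega_1+\tfrac{i\lambda}{2},\omega_2,\dots,\omega_k)|^2}\;\frac{f(\omega_1)}{G_W(\omega_1)} .
\end{equation}
The exponent $\lambda_c$ is the largest $\lambda$ for which $K_\lambda$ has eigenvalue one. Note the factor $k$, which is absent from Eq.~\eqref{sumrule}. It counts the bath lines through which the perturbation can enter.

In the paramagnet at order $1/M$, only $k=1$ and $k=3$ contribute. The function $\chi^{(3)}$ is then a sum of three exchanges of the constraint field. The square of one of them is the type-I rung of Ref.~\cite{CS}, and the squares of the other two make up the type-II rung.

\subsection{Positivity of the exponent}

We first check that $K_\lambda$ is a bounded symmetric operator on $L^2$ for $\lambda>0$. In the variables $t_{12}=t_1-t_2$ and $t_{34}=t_3-t_4$, its kernel is
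\begin{equation}
J^2\int_{|t_{12}-t_{34}|/2}^\infty dt\,e^{-\lambda t}R,\qquad t=\tfrac12(t_1+t_2-t_3-t_4).
\end{equation}
The rotor is a bounded operator, so $|R|\le C$ for some constant $C$. The kernel is then bounded by $(CJ^2/\lambda)e^{-\lambda|t_{12}-t_{34}|/2}$. It follows that $\|K_\lambda\|\le4CJ^2/\lambda^2$ and that $K_\lambda$ is continuous in norm. Time reversal sends $X_{ab}(t,t')$ to $X_{ba}(-t',-t)$, and $R$ is invariant under exchange of the folds. Together these show that the kernel is symmetric.

Next we show that $\|K_\lambda\|>1$ for small $\lambda$. Take the trial function $f_0=|\omega|G_W(\omega)$, which is square integrable because $G''$ is bounded. At $\lambda=0$ the weight in Eq.~\eqref{K} is symmetric in the frequencies, so $k|\omega_1|$ can be replaced by $\sum_j|\omega_j|$. Subtracting $|\omega|$ times the sum rule gives
\begin{equation}\label{triangle}
K_0f_0-f_0=\sum_{k\ge2}\int d\nu_k\;\overline{|\chi^{(k)}|^2}\,\Big(\sum_j|\omega_j|-\Big|\sum_j\omega_j\Big|\Big)\ge0 .
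\end{equation}
Without the absolute values the right side vanishes, so $\omega G_W$ is an exact eigenfunction of $K_0$ with eigenvalue one. The use of this odd mode to find a growing even mode follows an argument for random neural networks~\cite{SCS}.

Suppose that Eq.~\eqref{triangle} were an equality for almost all $\omega$. Then each $\chi^{(k)}$ with $k\ge2$ would vanish wherever two frequencies have opposite signs. A causal function that vanishes on an open set of frequencies is identically zero, so $\vec n-\vec m$ would be linear in $\vec\xi$. This is impossible, because $\vec n$ is bounded and a nonzero linear function of a Gaussian field is not. Hence $\int f_0K_0f_0>\int f_0^2$. All terms are nonnegative, so by Fatou's lemma the inequality also holds for small $\lambda>0$.

By continuity there is a largest $\lambda_c>0$ at which $\|K_{\lambda_c}\|=1$. The kernel is nonnegative in frequency space, so one is the top of its spectrum. To see that it is an eigenvalue, split off the $k=1$ term, which is multiplication by $D(\omega+i\lambda_c/2)$. The function $D$ is subharmonic, is at most one on the real axis, and vanishes at infinity. It is therefore bounded away from one on this line. The remaining terms form a compact operator, since their kernel obeys an exponential bound in $t_{12}-t_{34}$ and decays at large $|t_{12}|$ by clustering.

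Thus one is an isolated eigenvalue, with an eigenfunction that can be chosen nonnegative. Its overlap with the source in Eq.~\eqref{BS} is proportional to $\int d\omega\,f(\omega)>0$. The squared commutator therefore grows with exponent $\lambda_c>0$.

\subsection{Summing ladder diagrams at low temperature}

By (B) and Eq.~\eqref{GW}, the Wightman function at low temperature is
\begin{equation}
G_W(t)\simeq a\,s^2,\qquad a=\pi BT^2,\qquad s=\sech x,\qquad x=\pi Tt .
\end{equation}
Each bath line carries a frequency of order $T$ and costs a factor $T^2$. To leading order we can replace the response functions in the $k$th term by their static values. Then
\begin{equation}\label{alpha}
c_k(\omega)\simeq\alpha_k\,(G_W^k)(\omega),\qquad \alpha_k=\frac{J^{2k}}{k!}\,\overline{|\chi^{(k)}(0,\dots,0)|^2},
\end{equation}
where $(G_W^k)(\omega)$ is the Fourier transform of $G_W(t)^k$. At lowest order the sum rule says $\alpha_1=J^2\overline{\tr\chi^2}=1$, which is the familiar marginality condition.

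For $k\ge2$, the corresponding term of $K_\lambda$ is multiplication by $k\alpha_kG_W(t)^{k-1}$ in the time domain. Its dependence on $\lambda$ can be dropped, because we will find $\lambda_c\ll T$.

The $k=1$ term is of order one, so we need its dependence on $\lambda$. Take the inner product of Eq.~\eqref{wick} with itself at fixed $h$, without summing over indices, and use the fluctuation-dissipation theorem. At leading order this gives the matrix relation $\mathrm{Im}\,\chi^{(1)}(\omega)\simeq J^2B\chi^2\omega$. By analyticity, shifting $\omega$ by $i\lambda/2$ lowers the real part of $\chi^{(1)}$ by $J^2B\chi^2\lambda/2$. Hence
\begin{equation}\label{tau}
D(\omega+i\lambda/2)\simeq D(\omega)-\lambda\tau_0,\qquad \tau_0=J^4B\,\overline{\tr\chi^3}.
\end{equation}
Equation~\eqref{loss} supplies $1-D(\omega)$ without a separate calculation of the self-energy. The condition $f=K_\lambda f$ becomes
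\begin{equation}\label{kinetic}
\lambda\tau_0f=\sum_{k\ge2}\alpha_k\left[k\,G_W(t)^{k-1}-\frac{(G_W^k)(\omega)}{G_W(\omega)}\right]f .
\end{equation}
The first term in brackets multiplies $f$ in time, and the second multiplies it in frequency.

The second term is in fact a differential operator. With $\partial=d/dx$, the identity
\begin{equation}\label{raise}
(b^2-\partial^2)s^b=b(b+1)s^{b+2}
\end{equation}
gives $s^4=\frac16(4-\partial^2)s^2$ and $s^6=\frac1{120}(4-\partial^2)(16-\partial^2)s^2$. We arrive at
\begin{equation}\label{main}
\lambda\tau_0f=\left[\frac{\alpha_2a}{6}\,L_2+\frac{\alpha_3a^2}{120}\,L_3\right]f,
\end{equation}
where
\begin{equation}\label{L}
L_2=12s^2-(4-\partial^2),\qquad L_3=360s^4-(4-\partial^2)(16-\partial^2).
\end{equation}
The term $L_3$ belongs to the leading order only when $\alpha_2$ vanishes or is $O(T^2)$. Terms with $k\ge4$ are always subleading.

Thermal damping modifies the linear spectrum in the window $|\omega|\lesssim\lambda_c$. This window is a vanishing fraction $\lambda_c/T$ of the thermal range, so the terms with $k\ge2$ restricted to it have norm $o(\lambda_c\tau_0)$. On the other hand, subharmonicity bounds $1-D(\omega+i\lambda_c/2)$ from below by the Poisson average of Eq.~\eqref{loss}, which is of order $\lambda_c\tau_0$. The window therefore supports no separate mode and does not affect the leading eigenvalue.

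\section{Discussion and conclusion}

We now solve Eq.~\eqref{main} in each regime. In every case the exponent is determined by equilibrium data, and the dynamics supplies only a universal eigenvalue. At finite $M$ the inputs $u$, $B$ and $x_1$ are not known in closed form, but they can be obtained from an imaginary time calculation. We have not addressed the gapped paramagnet beyond positivity, or the late time saturation of $F$.

\subsection{On the critical line}

Here $h=0$, so all even response functions vanish. Marginality gives $\chi_{ab}=\delta_{ab}/J$ and $\tau_0=JB$. By $O(M)$ symmetry,
\begin{equation}
\chi^{(3)}_{a;bcd}=-\frac{u}{J^4}(\delta_{ab}\delta_{cd}+\delta_{ac}\delta_{bd}+\delta_{ad}\delta_{bc}),\qquad \alpha_3=\frac{(M+2)u^2}{2J^2}.
\end{equation}
The constant $u$ is the renormalized quartic coupling, which is positive in the Landau theory of the transition~\cite{RSY}. If $\Lambda$ is the top eigenvalue of $L_3$, then
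\begin{equation}
\lambda_c\simeq\Lambda\,\frac{\alpha_3a^2}{120JB},
\end{equation}
which is Eq.~\eqref{crit}. Appendix~\ref{app:eig} shows that $L_3$ has exactly one positive eigenvalue and bounds it.

At large $M$, Appendix~\ref{app:M} gives $u=5J/M$, $B=1/(J\Omega)$ and $\Omega=3\pi J/4$. Substitution yields Eq.~\eqref{critM}.

We can compare this with Ref.~\cite{CS}. In the dimensionless units used there, the static polarization is $\Pi(0)=2/(15\pi)$. With this value, the low temperature expressions given there for the two rungs and the self-energy reproduce the $L_3$ term of Eq.~\eqref{main}. The final coefficient quoted there is $138$, in place of our $1035$. The simple trial function $s^3$ already gives a lower bound above $1020$, so $138$ cannot correspond to the top eigenvalue of this kernel. We have not traced the origin of the difference.

\subsection{At fixed ratio $g/J$}

Now set $g=g_c$ and lower the temperature. The system is paramagnetic, with a thermal gap $\Delta\propto T/\sqrt{\ln(\Omega/T)}$~\cite{YSR,RSY}. The spectrum in (B) is replaced by $G''=B\omega\,v(\omega)$, where $v=\sqrt{1-\Delta^2/\omega^2}$ outside the gap and $v=0$ inside.

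Inside the gap, $1-D\simeq2JB\sqrt{\Delta^2-\omega^2}$. Apart from a negligible region at the edge, this is much larger than $\lambda_c\tau_0$, so $f$ vanishes there to leading order. Outside the gap $dG''/d\omega=B/v$, so $\tau_0$ is replaced by $JB/v$. Equation~\eqref{kinetic} becomes the variational problem
\begin{equation}\label{gapvar}
\lambda_c\simeq\frac{\alpha_3}{JB}\,\sup_f\;
\frac{3\int dt\,G_W(t)^2|f(t)|^2-\int\frac{d\omega}{2\pi}\frac{(G_W^3)(\omega)}{G_W(\omega)}|f(\omega)|^2}{\int\frac{d\omega}{2\pi}\,|f(\omega)|^2/v(\omega)} .
\end{equation}

We claim that $\lambda_c/T^4$ has the same limit as on the critical line. For a lower bound, use $\sqrt v$ times the gapless eigenfunction. All three integrals converge to their gapless values as $\Delta/T\to0$.

For an upper bound we may take $f(\omega)\ge0$. The gap multiplies $G_W(\omega)$ by $v\le1$, so it decreases the first term and increases the denominator. In the second term, $(G_W^3)(\omega)$ changes by a factor $1-o(1)$ uniformly in $\omega$. Indeed, for $\Delta\ll\eta\ll T$, lines with $|\omega_j|<\eta$ contribute a fraction $O(\eta/T)$ of the convolution, and $v\to1$ on all other lines. The second term is therefore at least $1-o(1)$ times its gapless value, and the claim follows.

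Hence Eq.~\eqref{crit} also holds at $g=g_c$. The factor $1/\sqrt{\ln(1/T)}$ reported in Ref.~\cite{MCS} is absent from the leading term, although the approach to the limit is governed by the slowly vanishing ratio $\Delta/T$.

\subsection{In the spin glass phase}

In the glass the frozen fields break the symmetry $\vec n\to-\vec n$ on each site. Then $\alpha_2>0$, and $L_2$ dominates Eq.~\eqref{main}. This is a P\"oschl-Teller operator, as in the $p$-spin calculations~\cite{BLB,AH}. Equation~\eqref{raise} with $b=3$ gives
\begin{equation}
L_2s^3=5s^3 .
\end{equation}
The function $s^3$ has no nodes, so $5$ is the top eigenvalue. Using Eqs.~\eqref{alpha} and \eqref{tau},
\begin{equation}\label{glass2}
\lambda_c\simeq\frac{5\alpha_2a}{6\tau_0}=\frac{5\pi}{12}\,\frac{\overline{|\chi^{(2)}|^2}}{\overline{\tr\chi^3}}\,T^2 .
\end{equation}
The slope $B$ has canceled, and only static susceptibilities remain. Appendix~\ref{app:P} shows that their ratio is $2x_1/T$, which completes the derivation of Eq.~\eqref{glass}. The breakpoint is itself proportional to $T$ at low temperature.

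At large $M$, the ratio is evaluated in Appendix~\ref{app:M} and gives Eq.~\eqref{glassM}. At fixed $J$ and low $T$, the exponent is largest inside the glass, at $q=1/4$ or $g=9g_c/16$. It equals $125\pi T^2/(64MJ)$ there.

For $M=1$, Andreanov and M\"uller~\cite{AM} found numerically that $x_1\approx0.5\,T/\Gamma$ when $T\ll\Gamma\ll J$. Deep in the glass, the transverse-field Sherrington-Kirkpatrick model therefore has
\begin{equation}
\lambda_c\approx1.3\,\frac{T^2}{\Gamma},
\end{equation}
independent of $J$.

As a check, apply the first equality in Eq.~\eqref{glass2} to the spherical $p$-spin model. Its self-energy is $V(q+G)$ with $V(q)\propto q^{p-1}$, and marginality reads $V'\chi^2=1$. The corresponding constants are $\alpha_2=V''\chi^2/2$ and $\tau_0=B/\chi$, so $\lambda_c=\frac{5\pi}{12}(p-2)\chi T^2/q$. The marginal block size is $m=(p-2)\chi T/q$, and we recover the value $\frac{5m}{24}\,2\pi T$ of Ref.~\cite{AH}. In terms of the breakpoint, continuous replica symmetry breaking gives twice this coefficient.

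\subsection{Crossover near the critical point}

For small $q$ the frozen fields are weak. We then have $\chi^{(2)}_{a;bc}\simeq\chi^{(3)}_{a;bcd}h_d$ and $\mathbb E\,h_dh_e\simeq J^2q\,\delta_{de}$, so $\alpha_2\simeq3q\alpha_3$. When $q$ is of order $BT^2$, both terms of Eq.~\eqref{main} matter, and
\begin{equation}
\lambda_c\simeq\Lambda(\kappa)\,\frac{\pi^2(M+2)u^2B}{240J^3}\,T^4,\qquad\kappa=\frac{60q}{\pi BT^2}.
\end{equation}
Here $\Lambda(\kappa)$ is the top eigenvalue of $L_3+\kappa L_2$, a function that does not depend on $M$. The trial function $s^3$ bounds it from below, and the sum of the two top eigenvalues bounds it from above. With the values in Appendix~\ref{app:eig},
\begin{equation}
179+5\kappa\le\Lambda(\kappa)\le181.48+5\kappa,\qquad\kappa\ge0 .
\end{equation}

At large $M$ the constraint is $q+G(\tau=0)=1$. The thermal part of $G(\tau=0)$ is $\pi BT^2/3$, so $q=\frac{\pi B}{3}(T_c^2-T^2)$ and $\kappa=20(T_c^2/T^2-1)$. For $T\le T_c$, in the limit $T_c\ll\Omega$, it follows that
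\begin{equation}
\frac{\lambda_c(T)}{\lambda_c(T_c)}\approx\frac59\Big(\frac{T}{T_c}\Big)^2+\frac49\Big(\frac{T}{T_c}\Big)^4
\end{equation}
with an error below $1.5\%$.

\appendix

\section{Static response at large $M$}\label{app:M}

At $M=\infty$, the propagator in the glass and on the critical line is~\cite{YSR}
\begin{equation}
G(i\omega)=\frac1J\Big(\sqrt{1+\tilde\omega^2}-|\tilde\omega|\Big)^2,\qquad\tilde\omega=\frac{\omega}{2\Omega}.
\end{equation}
Its term linear in $|\omega|$ gives $B=1/(J\Omega)$. Setting $|\tilde\omega|=\sinh\theta$, so that $JG=e^{-2\theta}$, we find at $T=0$
\begin{equation}\label{ints}
\int\frac{d\omega}{2\pi}\,G=\frac{4\Omega}{3\pi J}=1-q,\qquad
\int\frac{d\omega}{2\pi}\,G^2=\frac{8\Omega}{15\pi J^2}=\frac{2(1-q)}{5J}.
\end{equation}
The first equation is the length constraint, and gives the values of $q$ and $g_c$ in Eq.~\eqref{glassM}.

Consider a site with field $\vec h$, and let $y=h^2/M$. Its Lagrange multiplier differs from the typical one by an amount $\mu(y)$, so its propagator is $G_y=(G^{-1}+\mu)^{-1}$. Its magnetization is $\vec m=\chi_\perp(y)\vec h$, where $\chi_\perp=G_y(i\omega=0)$. The constraint on this site reads
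\begin{equation}
y\chi_\perp^2+\int\frac{d\omega}{2\pi}\,G_y(i\omega)=1 .
\end{equation}
At large $M$ the distribution of $y$ concentrates at $J^2q$, where $\mu=0$ and $\chi_\perp=1/J$. Differentiate the constraint at this point, using $\chi_\perp'=-\mu'/J^2$ and Eq.~\eqref{ints}:
\begin{equation}
\frac1{J^2}+2Jq\,\chi_\perp'+\frac{2J(1-q)}{5}\,\chi_\perp'=0,\qquad\text{so}\qquad\chi_\perp'=-\frac{5}{2J^3(1+4q)} .
\end{equation}
At $q=0$, comparison with the definition of $u$ gives $u=5J/M$.

For general $q$,
\begin{equation}
\chi^{(2)}_{a;bc}=\frac{2\chi_\perp'}{M}(\delta_{ab}h_c+\delta_{ac}h_b+\delta_{bc}h_a)+\frac{4\chi_\perp''}{M^2}h_ah_bh_c .
\end{equation}
The tensor in parentheses has squared norm $3(M+2)h^2$. The last term contributes only $O(1/M)$ to $|\chi^{(2)}|^2$. Therefore
\begin{equation}
|\chi^{(2)}|^2\simeq12J^2q\,\chi_\perp'^2=\frac{75q}{J^4(1+4q)^2},\qquad\tr\chi^3\simeq\frac{M}{J^3}.
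\end{equation}
Inserting these into Eq.~\eqref{glass2} gives Eq.~\eqref{glassM}.

\section{The Parisi breakpoint}\label{app:P}

The identity derived here is familiar for classical spins, where the same ratio of cumulants controls critical slowing down~\cite{Calt}. We include the derivation for quantum rotors.

Overlaps between different replicas are independent of time. The Parisi equations thus have their classical form, and quantum mechanics enters only through the boundary condition~\cite{SD,AM}. Label the levels of the hierarchy by their overlap $r\in[0,q]$, and let $x(r)$ be the inverse of the Parisi function, with $x(q^-)=x_1$. The magnetization at level $r$ obeys
\begin{equation}\label{parisi}
\mathcal D\,\vec m=0,\qquad\mathcal D=\partial_r+\frac{J^2}{2}\nabla_h^2+\beta J^2x(r)\,\vec m\cdot\nabla_h .
\end{equation}
The field distribution evolves so that $\frac{d}{dr}\mathbb E\,Y=\mathbb E\,\mathcal DY$ for any function $Y(r,h)$. At $r=q$, the function $\vec m$ is the magnetization of Eq.~\eqref{Sh} and the distribution is $P(h)$.

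For continuous replica symmetry breaking, the condition $\mathbb E\,m^2=Mr$ holds on an interval ending at $q$. Differentiating it once gives $J^2\mathbb E\tr\chi^2=M$. The $h$ derivative of Eq.~\eqref{parisi} is $\mathcal D\chi=-\beta J^2x\chi^2$, so a second differentiation gives
\begin{equation}
0=\frac{d}{dr}\,\mathbb E\tr\chi^2=J^2\,\mathbb E|\chi^{(2)}|^2-2\beta J^2x\,\mathbb E\tr\chi^3 .
\end{equation}
Letting $r\to q$, we obtain
\begin{equation}
\frac{\overline{|\chi^{(2)}|^2}}{\overline{\tr\chi^3}}=\frac{2x_1}{T}.
\end{equation}

\section{Bounds on the eigenvalue $\Lambda$}\label{app:eig}

Write $L_3=360s^4-W$, where $W=(4-\partial^2)(16-\partial^2)$, and let $z=\tanh x$. For any polynomial $p(z)$,
\begin{equation}
(b^2-\partial^2)\,s^bp=s^{b+2}\left[-(1-z^2)p''+2(b+1)zp'+b(b+1)p\right].
\end{equation}
The expression in brackets multiplies the leading monomial $z^n$ by $(n+b)(n+b+1)$. Applying this with $b=2$ and then $b=4$, we see that $s^{-4}W$ is triangular on the functions $s^2z^n$. Its eigenvalues are
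\begin{equation}
(n+2)(n+3)(n+4)(n+5)=120,\ 360,\ 840,\ \dots
\end{equation}

The eigenfunctions are orthogonal with respect to the weight $s^4dx$. They are complete, because polynomials are dense on $-1<z<1$. Hence $W\ge360s^4$ as a quadratic form on the functions orthogonal, with this weight, to the first eigenfunction. This subspace has codimension one. By the min-max principle, $L_3$ has at most one positive eigenvalue $\Lambda$, and the rest of its spectrum is nonpositive.

In particular $L_3(L_3-\Lambda)\ge0$. Any trial function with $\langle\psi,L_3\psi\rangle>0$ therefore gives the Rayleigh and Temple bounds
\begin{equation}\label{temple}
\frac{\langle\psi,L_3\psi\rangle}{\langle\psi,\psi\rangle}\le\Lambda\le\frac{\langle L_3\psi,L_3\psi\rangle}{\langle\psi,L_3\psi\rangle},
\end{equation}
where the inner product is that of $L^2(dx)$. The integrals follow from $\int s^{b+2}dx=\frac{b}{b+1}\int s^bdx$.

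For $\psi=s^3$, Eq.~\eqref{raise} gives $L_3s^3=35s^3+168s^5$. The Rayleigh quotient is $35+168\cdot\frac67=179$, so the positive eigenvalue exists.

A better choice is
\begin{equation}
\psi=6s^4-s^6,\qquad L_3\psi=4480s^6-6240s^8+2664s^{10}.
\end{equation}
In units of $\int s^8dx$, the integrals of $s^{10},s^{12},\dots,s^{20}$ are
\begin{equation}
\frac89,\quad\frac{80}{99},\quad\frac{320}{429},\quad\frac{896}{1287},\quad\frac{14336}{21879},\quad\frac{28672}{46189}.
\end{equation}
In the same units,
\begin{equation}
\langle\psi,\psi\rangle=26.141414\ldots,\quad\langle\psi,L_3\psi\rangle=4741.2711\ldots,\quad\langle L_3\psi,L_3\psi\rangle=860418.92\ldots
\end{equation}
Equation~\eqref{temple} then gives $181.37<\Lambda<181.48$.

\end{document}
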